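# Fibrations with three singular fibres and Dynkin diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the relatively minimal fibrations of genus $g\ge 2$ over $\mathbb P^1$ with three singular fibres, two of them semistable. There are exactly twelve for $g=3$, ten for $g=4$ and eight in every other genus. They are indexed by finite and affine simply laced Dynkin diagrams, and we give an equation over $\mathbb Q$ for each. The same argument classifies the Morse polynomials on $\mathbb C^2$ that have two critical values and are regular at infinity, and the polynomials with one place at infinity whose pencil has exactly two rational members.

2020 AMS Classification: 14D06, 14R10, 32G15

## 1. Introduction

This paper determines, in every genus, the families of complex curves over $\mathbb P^1$ that have three singular fibres of which two are semistable.

Beauville [4] showed that a non-isotrivial fibration over $\mathbb P^1$ has at least three singular fibres, and at least four if it is semistable. For $g\ge2$, Tan [20] raised the second bound to five. So when the minimum of three is attained, at most two of the singular fibres are semistable. Nguyen [17] conjectured that two cannot occur for $g\ge2$. Gong, Lu and Tan [9] disproved this with examples for infinitely many $g$. They also proved that such a fibration has a rational total space and a finite Mordell–Weil group. A further example of genus two was found in [5]. To our knowledge, the problem of finding all such fibrations has remained open.

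Our approach is through the monodromy, and it has two ingredients. The first is the rigidity theorem of Imayoshi and Shiga [10], together with the irreducibility of the monodromy of a non-isotrivial family [18]. The second is Thurston's description of groups generated by two multitwists [22], in the form given by Leininger [13].

Leininger showed that the configurations of curves whose intersection graph is a Dynkin diagram give Teichmüller curves. Several of the individual families below are therefore known in that setting; see [6] for an equation in type $E_7$. The point here is that these configurations account for all the fibrations in Nguyen's problem, each exactly once.

Section 3 contains the main result, Theorem 3.5. In each genus there are eight hyperelliptic fibrations, two of each of the types $A$, $D$, $\tilde A$, $\tilde D$. Apart from these there are only six. They are non-hyperelliptic and have types $E_6,E_7,\tilde E_6,\tilde E_7$ in genus three and $E_8,\tilde E_8$ in genus four.

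In Section 4 we turn to polynomials. In one variable, the Chebyshev polynomials are essentially the only ones with nondegenerate critical points and two critical values. Theorem 4.3 gives the corresponding list in two variables, for polynomials that are regular at infinity. Assi [3] proved that a polynomial with one place at infinity is either a coordinate or has at most two rational members in its pencil, and he described their singularities when there are two. Corollary 4.4 lists the polynomials for which there are two.

The computations with explicit equations are collected in Section 5.

## 2. Notations

We work over $\mathbb C$. For stable reduction, vanishing cycles and Teichmüller space we refer to [2].

A *fibration* is a surjective morphism $f:S\to\mathbb P^1$ with connected fibres, where $S$ is a smooth projective surface. Fibrations are assumed relatively minimal and are considered up to isomorphisms of $S$ and of $\mathbb P^1$. A fibre is *semistable* if it is reduced and has only nodes. We write $C_n$ for the Chebyshev polynomial defined by $C_n(z+z^{-1})=z^n+z^{-n}$.

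Let $\Sigma$ be a closed oriented surface of genus $g$, and let $F$ be the complement of $r$ points in $\Sigma$, with $2g-2+r>0$. A simple closed curve in $F$ is *peripheral* if it bounds a once-punctured disc. It is *essential* if it is neither peripheral nor null-homotopic. A *multicurve* $\alpha$ is a finite union of disjoint essential curves; parallel components are allowed. We write $T_\alpha$ for the product of the right-handed Dehn twists along its components.

Two multicurves $\alpha,\beta$ are always put in minimal position. Their *graph* $G$ has one vertex for each component of $\alpha$ or $\beta$ and one edge for each crossing, so it is bipartite. The pair *fills* if every essential curve has positive geometric intersection number with $\alpha$ or with $\beta$. In that case $G$ is connected, and $F$ is obtained from a regular neighbourhood $N$ of $\alpha\cup\beta$ by attaching discs and once-punctured discs.

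By a *Dynkin diagram* we mean one of $A_n,D_n,E_6,E_7,E_8$ or $\tilde A_n,\tilde D_n,\tilde E_6,\tilde E_7,\tilde E_8$. An affine diagram with index $n$ has $n+1$ vertices, and $\tilde A_1$ is a double edge. These are exactly the connected graphs without loops whose spectral radius is at most $2$ (see [19] and [13, §4]).

**Theorem 2.1** (Thurston [22]; see [13, §5]). *If $\alpha,\beta$ fill and the spectral radius of $G$ is greater than $2$, then $T_\alpha T_\beta$ is pseudo-Anosov.*

**Theorem 2.2** (Imayoshi–Shiga [10], Shiga [18]; see also [14]). *Consider holomorphic families of smooth $r$-pointed curves of genus $g$, with $2g-2+r>0$, over a Riemann surface of finite type.*

1. *The monodromy group of a non-isotrivial family is infinite and fixes no isotopy class of essential curves.*
2. *Two non-isotrivial families with the same monodromy homomorphism to the mapping class group are isomorphic.*

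An isotrivial family, in contrast, has finite monodromy.

## 3. Vanishing cycles and Dynkin diagrams

We treat fibrations and polynomials together. An **admissible family** is a projective morphism $X\to\mathbb C$ from a smooth algebraic surface, with $r\ge0$ disjoint sections, satisfying the following conditions.

* The fibres are connected, reduced and nodal, and exactly two of them, over $t_0$ and $t_1$, are singular.
* The fibre $\Sigma$ over $(t_0+t_1)/2$ has genus $g$ with $2g-2+r>0$.
* No vanishing cycle is null-homotopic in $F$, the complement in $\Sigma$ of the sections.

Vanishing cycles are transported to $\Sigma$ along the segment $[t_0,t_1]$. Let $\alpha$ and $\beta$ be the unions of the essential vanishing cycles coming from $t_0$ and $t_1$. Twists along peripheral curves are trivial, so the local monodromies are $T_\alpha$ and $T_\beta$. We call $G$ the *diagram* of the family.

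**Proposition 3.1.** *If $\alpha\cup\beta\neq\emptyset$, then $\alpha,\beta$ fill and $G$ is a Dynkin diagram with at least two vertices.*

**Proof.** One of $T_\alpha,T_\beta$ has infinite order, so the family is not isotrivial. These two elements generate the monodromy group. An essential curve having intersection number zero with both multicurves would be fixed by this group, contrary to Theorem 2.2(1). Hence the pair fills, and both multicurves are nonempty.

Up to inversion and conjugation, $T_\alpha T_\beta$ is the monodromy around $\infty$. By stable reduction, some power of it is a product of twists along disjoint curves. So it is not pseudo-Anosov, and by Theorem 2.1 the spectral radius of $G$ is at most $2$. ∎

**Proposition 3.2.** *Let $X$ and $X'$ be admissible families with the same values $t_0,t_1$. Suppose that an orientation-preserving homeomorphism $h:F\to F'$ matches, up to isotopy and with multiplicities, all the vanishing cycles of $t_0$ and all those of $t_1$. If $\alpha\cup\beta=\emptyset$, suppose also that $h$ is holomorphic. Then $X$ and $X'$, with their sections, are isomorphic over $\mathbb C$.*

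**Proof.** The two pointed families over $\mathbb C\setminus\{t_0,t_1\}$ have the same monodromy. If it is infinite, they are isomorphic by Theorem 2.2(2). Otherwise it is trivial, both families are products, and $h$ gives an isomorphism.

We now recover $X$ from its stable pointed model. Suppose that $k$ vanishing cycles of $t_j$ surround a given puncture. They are nested, so they cut off a chain of $k$ smooth rational curves in the fibre over $t_j$. The last curve of the chain is a $(-1)$-curve meeting the corresponding section. Contracting all these chains gives the minimal resolution of the stable pointed model. Conversely, $X$ is obtained from that resolution by blowing up, $k$ times in succession, the point of the section over $t_j$, for each section and each $j$.

The scheme of isomorphisms between the two stable pointed models is finite over $\mathbb C$. So the isomorphism found above is algebraic and extends over $t_0$ and $t_1$. The numbers $k$ agree for $X$ and $X'$, and therefore it lifts to an isomorphism $X\to X'$. ∎

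Next we describe the configurations of curves with a given diagram. For the finite diagrams, compare [13, §2.2]. We also need to keep track of orientations.

**Lemma 3.3.** *Let $\alpha,\beta$ fill, and let $G$ be a Dynkin diagram. Consider $(N,\alpha,\beta)$ up to orientation-preserving homeomorphism.*

1. *If $G$ is a tree, then $(N,\alpha,\beta)$ is determined by $G$ and its bipartition. The genus is as follows.*

| $G$ | $A_n$ | $D_n,\ \tilde D_n$ | $E_6,E_7,\tilde E_6,\tilde E_7$ | $E_8,\tilde E_8$ |
|---|---|---|---|---|
| $g$ | $\lfloor n/2\rfloor$ | $\lfloor (n-1)/2\rfloor$ | $3$ | $4$ |

2. *Otherwise $G=\tilde A_{2n-1}$, and there are two possibilities. Either $N$ has four boundary components and $g=n-1$, or it has two and $g=n$.*

   *The quotient of $H_1(N,\mathbb Z)$ by the components of $\alpha$ and $\beta$ is $\mathbb Z$. Each boundary component has class $\pm1$ in the first case and $\pm2$ in the second.*

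   *In both cases the symmetries of $(N,\alpha,\beta)$ permute the boundary components transitively, and $(N,\alpha,\beta)\cong(N,\beta,\alpha)$.*

**Proof.** Attaching a disc to each curve turns $N$ into a complex homotopy equivalent to $G$. So the quotient of $H_1(N,\mathbb Z)$ by the curves is $H_1(G,\mathbb Z)$. Also, $-\chi(N)$ is the number of edges of $G$.

(1) Once the curves are oriented, $N$ is determined by the signs of the crossings and by the cyclic order of the crossings on each curve. Since $G$ is a tree, we can make all crossings of $\alpha$ with $\beta$ positive. A choice of cyclic order remains only at vertices of valence at least three.

For $D_n$ and $\tilde D_n$, all choices are related by permuting leaves attached to such a vertex. Each exceptional diagram has one such vertex, of valence three. Reversing all the curves preserves the signs and exchanges its two cyclic orders. This proves uniqueness.

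The curves form a basis of $H_1(N,\mathbb Z)$, and the intersection form has rank $2g$. For a tree, this rank is twice the largest number of pairwise disjoint edges. This gives the table.

(2) Number the curves $c_1,\dots,c_{2n}$ around the cycle, with crossings $p_i\in c_i\cap c_{i+1}$. Each $c_i$ consists of two arcs from $p_{i-1}$ to $p_i$. Turning left at $p_i$ gives a bijection from the arcs of $c_i$ to those of $c_{i+1}$, and turning right gives the other bijection. Let $\sigma$ be the permutation of the arcs of $c_1$ given by $2n$ left turns. As $2n$ is even, the right turns give the same permutation.

Label the arcs of $c_1$ by $\pm$ and propagate the labels by left turns up to $c_{2n}$. This shows that $\sigma$ determines the labelled configuration. A boundary component is traced by always turning left or always turning right. If $\sigma$ is trivial, there are four of them, each going once around $G$. Otherwise there are two, each going twice around $G$. The genus follows from $\chi(N)=-2n$.

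In particular, $\sigma$ does not depend on the directed arc with which the labelling starts. So any directed arc can be carried to any other by a homeomorphism that preserves the orientation and preserves or exchanges $\alpha$ and $\beta$. Every boundary component runs to the left of some directed arc of $\alpha$, and the last assertion follows. ∎

**Remark 3.4.** Suppose that $G$ is nonempty and is not $\tilde A_1$. Then each curve meets another one exactly once, and no two curves meet twice. So the curves remain essential and in minimal position in $\Sigma$. Contracting the chains in the proof of Proposition 3.2 and forgetting the sections therefore gives the relatively minimal model of $X$ over $\mathbb C$. Its vanishing cycles have the same graph $G$.

**Theorem 3.5.** *Let $g\ge2$. The fibrations of genus $g$ with exactly three singular fibres, at least two of them semistable, are the relatively minimal models of the following families with parameter $t$. No two of these fibrations are isomorphic.*

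*(I) Eight hyperelliptic families for every $g$:*

| Diagram | Equation | $n$ |
|---|---|---|
| $A_{n-1}$ | $y^2=C_n(x)-t$ | $2g+1,\ 2g+2$ |
| $D_{n+1}$ | $y^2=(x-2)(C_n(x)-t)$ | $2g,\ 2g+1$ |
| $\tilde D_{n+2}$ | $y^2=(x^2-4)(C_n(x)-t)$ | $2g-1,\ 2g$ |
| $\tilde A_{2n-1}$ | $y^2=x^{2n}-tx^n+1$ | $g+1$ |
| $\tilde A_{2n-1}$ | $y^2=x(x^{2n}-tx^n+1)$ | $g$ |

*(II) Six non-hyperelliptic families $P(x,y)=t$:*

| Diagram | $P$ | $g$ |
|---|---|---|
| $E_6$ | $y^3-y+6(x^2-y-1)^2$ | $3$ |
| $E_7$ | $(x-9y+6)(x^2-12y^3-9y^2)$ | $3$ |
| $\tilde E_6$ | $(x^2+y)(x+y^2)$ | $3$ |
| $\tilde E_7$ | $(x^2-y^2)(x^2+4y+3)$ | $3$ |
| $E_8$ | $y^5-5xy^3+5x^2y+\frac19x^3+10x^2-75x$ | $4$ |
| $\tilde E_8$ | $(8x-y^2-18y+15)(x^2-y^3-y^2)$ | $4$ |

**Proof.** Let $f$ be such a fibration. Choose the coordinate on $\mathbb P^1$ so that two semistable singular fibres lie over $\mathbb C$ and the third singular fibre lies over $\infty$. An innermost null-homotopic vanishing cycle would cut off a $(-1)$-curve in a fibre. So the restriction of $f$ over $\mathbb C$ is admissible, with $r=0$, and all its vanishing cycles are essential.

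By Proposition 3.1 and Lemma 3.3, its diagram is one of
$$A_{2g},\quad A_{2g+1},\quad D_{2g+1},\quad D_{2g+2},\quad \tilde D_{2g+1},\quad \tilde D_{2g+2},\quad \tilde A_{2g-1},\quad \tilde A_{2g+1},$$
or an exceptional diagram of genus $g$. The same lemma shows that $G$ and $g$ determine $(\Sigma,\alpha,\beta)$ up to the exchange of $\alpha$ and $\beta$. This exchange is realized by $t\mapsto t_0+t_1-t$. By Proposition 3.2 and the uniqueness of relatively minimal models, *there is at most one fibration with given $G$ and $g$.*

By Lemmas 5.1 and 5.2, each family in the tables has the stated diagram and exactly two singular fibres over $\mathbb C$, both semistable. It is not isotrivial, since its monodromy is infinite. A non-isotrivial semistable fibration has at least four singular fibres [4], so the fibre over $\infty$ is singular and is not semistable.

Thus every possible pair $(G,g)$ occurs. An isomorphism between two of the fibrations must preserve the pair of semistable singular fibres, and hence the diagram. In each genus the listed diagrams are distinct. ∎

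In each equation $t$ is a rational function of $x$ and $y$, so we recover the rationality of $S$ proved in [9]. We also obtain the following.

**Corollary 3.6.** *Nguyen's conjecture fails in every genus $g\ge2$. The number of counterexamples is $12$ for $g=3$, $10$ for $g=4$ and $8$ otherwise. All are defined over $\mathbb Q$, and all are hyperelliptic if $g\neq3,4$.*

**Example 3.7.** For $g=1$, Lemma 3.3 leaves the six diagrams $A_2,A_3,D_4,\tilde A_1,\tilde A_3,\tilde D_4$. Their bipartitions have sizes $(1,1),(1,2),(1,3),(1,1),(2,2),(1,4)$. They match the known elliptic surfaces [15] with singular fibres
$$I_1I_1II^*,\quad I_1I_2III^*,\quad I_1I_3IV^*,\quad I_1I_1I_4^*,\quad I_2I_2I_2^*,\quad I_1I_4I_1^*.$$

## 4. Polynomials with two critical values

Let $P\in\mathbb C[x,y]$ have isolated critical points. Let $\mu$ be the sum of their Milnor numbers, and let $F$ be the general fibre, which is connected. Then
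$$1-\chi(F)=\mu+\lambda,$$
where $\lambda\ge0$ is the sum of the jumps of the Milnor numbers of the projective curves $\overline{\{P=t\}}$ at their points at infinity (see [7]).

We say that $P$ is *regular at infinity* if $\lambda=0$, and *Morse* if its critical points are nondegenerate. Two polynomials are *equivalent* if they differ by a polynomial automorphism of $\mathbb C^2$ and an affine automorphism of $\mathbb C$.

In the next two lemmas, $P$ is Morse, is regular at infinity and has exactly two critical values.

**Lemma 4.1.** *The map $P$ is the restriction of an admissible family to the complement of its sections. The vanishing cycles form a basis of $H_1(F,\mathbb Z)$.*

**Proof.** Let $X$ be the normalization of the closure of the graph of $P$ in $\mathbb P^2\times\mathbb C$. At each point at infinity, the germs of the fibres form a $\mu$-constant family of plane curves. Such a family has a constant number of branches and admits a simultaneous normalization [21]. So $X\to\mathbb C$ is smooth along $X\setminus\mathbb C^2$, and this curve is an unramified cover of $\mathbb C$. It is therefore a disjoint union of sections.

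It follows that $\mathbb C^2$ has the homotopy type of $F$ with a disc attached along each vanishing cycle. Since $\mathbb C^2$ is contractible, these cycles form a basis of $H_1(F,\mathbb Z)$. In particular none is null-homotopic, and $\chi(F)=1-\mu<0$. ∎

**Lemma 4.2.** *Exactly one of the following holds.*

1. *$G$ is a tree with $\mu$ vertices, and all components of $F\setminus N$ are punctured.*
2. *$G=\tilde A_{2n-1}$ with $n\ge2$, $g=n-1$ and $\mu=2n$. Exactly three of the four components of $F\setminus N$ are punctured.*
3. *$G=\tilde A_{2n-1}$ with $n\ge1$, $g=n-1$ and $\mu=2n+1$. All four components of $F\setminus N$ are punctured, and exactly one vanishing cycle is peripheral.*
4. *$G$ is empty and $g=0$. All punctures but one are surrounded by exactly one vanishing cycle, and the remaining puncture by none.*

**Proof.** If $G$ is empty, then $H_1(F,\mathbb Z)$ has a basis of peripheral vanishing cycles. This gives (4).

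Otherwise Proposition 3.1 applies. Let $G$ have $v$ vertices and $e$ edges. Let $k$ be the number of peripheral vanishing cycles and $c$ the number of unpunctured components of $F\setminus N$. Then $c-e=\chi(F)=1-v-k$, that is,
$$c+k=e-v+1.$$
For a tree this gives $c=k=0$, which is (1).

For a cycle it gives $c+k=1$. So one boundary component $b$ of $N$ is distinguished: it either bounds a disc or is the peripheral vanishing cycle. In both cases, Lemma 4.1 shows that $b$ and the components of $\alpha$ and $\beta$ generate $H_1(N,\mathbb Z)$. By Lemma 3.3(2), $N$ has four boundary components. Finally, if $c=1$ then $n\ge2$, since for $n=1$ the disc would be a bigon. ∎

In particular, if $g\ge1$ then $G$ is neither empty nor $\tilde A_1$. By Remark 3.4, it can then be computed on the relatively minimal model.

**Theorem 4.3.** *A polynomial on $\mathbb C^2$ is Morse, is regular at infinity and has exactly two critical values if and only if it is equivalent to one of the following:*

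* *(a) $a(x)y^2+C_n(x)$, with $a\in\{1,\,x-2\}$ and $n\ge3$, or with $a=x^2-4$ and $n\ge2$;*
* *(b) $Q_n(x,y)=x^n(1-y^2)+2y$, with $n\ge2$;*
* *(c) $Q_n(x,1+xy)$, with $n\ge1$;*
* *(d) one of the six polynomials of Theorem 3.5(II);*
* *(e) $q(x)y+s(x)$, where $q$ has simple roots and $s$ takes exactly two values on them.*

**Proof.** Consider cases (1)–(3) of Lemma 4.2. By Lemma 3.3, the case and the diagram determine $F$ with all its vanishing cycles, up to the exchange of $t_0$ and $t_1$. By Proposition 3.2, they determine $P$ up to equivalence. In case (4), $P$ is determined by the positions of the punctures and the critical value attached to each vanishing cycle. So it suffices to check that the listed polynomials satisfy the hypotheses and realize all these data.

(a) There are $n-1$ critical points with $y=C_n'(x)=0$, and two over each root of $a$, given by $a'y^2+C_n'=0$. They are nondegenerate, and the critical values are $2$ and $-2$. The general fibre is a double cover of $\{a\ne0\}$ branched at $n$ points. Hence $\chi(F)=2(1-\deg a)-n=1-\mu$, and $P$ is regular at infinity. With $Y=\sqrt{-1}\,ay$, the fibres become $Y^2=a(C_n-t)$. By Lemma 5.1 we obtain all the trees of types $A$, $D$, $\tilde D$ with at least two vertices.

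(b) For every $n\ge1$, the critical points of $Q_n$ are the $2n$ points with $x^n=y=\pm1$. They are nondegenerate, with values $\pm2$. The general fibre is
$$x^n=\frac{t-2y}{1-y^2},$$
so $\chi(F)=1-2n$. With $Y=x^ny-1$ it becomes $Y^2=x^{2n}-tx^n+1$. For $n\ge2$, Lemma 5.1 shows that we are in case (2).

(c) The map $(x,y)\mapsto(x,1+xy)$ is an isomorphism outside $x=0$. Composing with it adds one nondegenerate critical point, the origin, with value $2$. It also removes one point from the general fibre. Thus $\mu=2n+1$ and $\chi(F)=-2n$. For $n\ge2$, Lemma 5.1 shows that we are in case (3). For $n=1$, the fibre is $\mathbb P^1\setminus\{1,-1,t/2,\infty\}$. This family has genus zero and is not isotrivial, so we are again in case (3).

(d) By Lemma 5.2, these polynomials realize the six exceptional trees.

(e) There is one critical point over each root $x_i$ of $q$. It is nondegenerate and has value $s(x_i)$. The general fibre is $\mathbb C\setminus\{q=0\}$, so $\chi(F)=1-\mu$, and the vanishing cycle of that critical point surrounds $x_i$. Since the $x_i$ and the $s(x_i)$ can be prescribed, this realizes all of case (4). ∎

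### 4.1. Curves with one place at infinity

Suppose that $P$ is irreducible and that $\{P=0\}$ has one place at infinity. Then the same holds for every $P-t$, and all these curves are equisingular at infinity (Moh [16], Ephraim [8]). So $P$ has isolated critical points and is regular at infinity, with $\mu=2g$. By the Abhyankar–Moh theorem [1], $g=0$ only if $P$ is a coordinate.

**Corollary 4.4.** *Let $P$ have one place at infinity and not be a coordinate. Two of the curves $\{P=t\}$ are rational if and only if $P$ is equivalent to $y^2+C_{2g+1}(x)$ with $g\ge1$, or to the polynomial of type $E_6$ or $E_8$ in Theorem 3.5.*

**Proof.** We first recover the description of the singularities, for which see also [3]. The geometric genus of $\{P=t\}$ is $g-\delta_t$, where $\delta_t$ is the sum of the delta invariants of its affine singular points. At each singular point the delta invariant is at most the Milnor number, with equality only for a node. If the fibres over $t_0$ and $t_1$ are rational, then
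$$2g=\delta_{t_0}+\delta_{t_1}\le\mu=2g.$$
So $P$ is Morse and its critical values are $t_0$ and $t_1$.

Since $F$ has one puncture, we are in case (1) of Lemma 4.2, and $G$ has $2g$ vertices. By Lemma 3.3, $G$ is $A_{2g}$, $E_6$ or $E_8$. Theorem 4.3 then gives the stated polynomials.

Conversely, each of these polynomials has one place at infinity and $g$ nodes on each of its two critical levels. ∎

## 5. Technical lemmas

Here we verify the equations. Of Theorem 3.5 we use only the uniqueness statement established at the start of its proof, and of Section 4 only the material preceding Theorem 4.3.

**Lemma 5.1.** *Consider the equations of Theorem 3.5(I), with $n\ge3$ in the first two rows and $n\ge2$ in the others. Over $\mathbb C$, the relatively minimal model has singular fibres exactly at $t=\pm2$. They are semistable, and their vanishing cycles have the stated diagram.*

**Proof.** We regard each family as a double cover of $\mathbb P^1\times\mathbb C$. Its branch points are distinct for $t\ne\pm2$.

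Take first $y^2=a(x)(C_n(x)-t)$. For $-2<t<2$, the roots $x_1>\dots>x_n$ of $C_n-t$ lie in $(-2,2)$. Put $x_0=2$ and $x_{n+1}=-2$. The points $x_i$ and $x_{i+1}$ collide as $t\to2$ if $i$ is even, and as $t\to-2$ if $i$ is odd. When both are branch points, let $\gamma_i$ be the closed curve lying over the segment between them.

For $1\le i\le n-1$, the surface near the collision is $y^2=u^2-\tau$, where $\tau$ is a local coordinate on the base. It is smooth, and the fibre has one node, with vanishing cycle $\gamma_i$.

At a root of $a$, the surface is locally $y^2=u(u-\tau)$. Its minimal resolution inserts a reduced $(-2)$-curve in the fibre. This gives two nodes, whose vanishing cycles are parallel copies of $\gamma_0$ or of $\gamma_n$.

Consecutive curves $\gamma_i$ meet once, and the others are disjoint. So we obtain a chain with zero, one or two ends doubled, namely $A_{n-1}$, $D_{n+1}$ or $\tilde D_{n+2}$.

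For the last two rows, put $t=2\cos\theta$ with $0<\theta<\pi$. The roots of $x^{2n}-tx^n+1$ are the points of the unit circle with arguments $(\pm\theta+2\pi k)/n$. The $2n$ arcs between them shrink alternately as $t\to2$ and as $t\to-2$. Each collision has local equation $y^2=u^2-\tau$, and the curves over these arcs form the cycle $\tilde A_{2n-1}$.

In all cases every vanishing cycle meets another one exactly once, so none separates. Hence these models are relatively minimal. ∎

**Lemma 5.2.** *The six polynomials of Theorem 3.5(II) are Morse, are regular at infinity and have exactly two critical values. Their general fibres are non-hyperelliptic of the stated genus. They and their relatively minimal models have the stated diagrams.*

**Proof.** The Newton polygons of $P-t$, for general $t$, are as follows.

| Type | Vertices other than $(0,0)$ | $\mu$ | $g$ | $r$ |
|---|---|---|---|---|
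| $E_6$ | $(4,0),(0,3)$ | 6 | 3 | 1 |
| $E_7$ | $(3,0),(1,3),(0,4)$ | 7 | 3 | 2 |
| $\tilde E_6$ | $(3,0),(2,2),(0,3)$ | 7 | 3 | 2 |
| $\tilde E_7$ | $(4,0),(2,2),(0,3)$ | 8 | 3 | 3 |
| $E_8$ | $(3,0),(0,5)$ | 8 | 4 | 1 |
| $\tilde E_8$ | $(3,0),(2,2),(0,5)$ | 9 | 4 | 2 |

The edges off the axes are primitive, except one, which carries $x^2(x^2-y^2)$. So each $P$ is convenient and nondegenerate at infinity, and the last three columns follow from [12] and [11]:

* $\mu$ is twice the area, minus the lengths of the two edges on the axes, plus one;
* $g$ is the number of interior lattice points;
* the number $r$ of places at infinity is the total lattice length of the edges off the axes.

In each row $\mu=2g+r-1$, so $P$ is regular at infinity. The points $(1,1),(2,1),(1,2)$ are always interior. So $dx/P_y$, $x\,dx/P_y$ and $y\,dx/P_y$ are holomorphic on $\Sigma$, the canonical map is birational onto its image, and $\Sigma$ is not hyperelliptic.

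We now exhibit $\mu$ distinct critical points lying on exactly two levels. This proves that they are nondegenerate and that there are no others.

*Type $E_6$.* We have $P(0,y)=(y+2)^3-(y+2)$. There are two critical points with $x=0$ and $3(y+2)^2=1$, and four with $x^2=y+1$ and $3y^2=1$. Each of the values $\pm2/(3\sqrt3)$ is taken at three of them.

*Type $E_7$.* The level $0$ is singular at the origin and at the three points with $x=9y-6$ and $y^3-6y^2+9y-3=0$. Put $R=y^3-3y^2+1$. On the parabola $x=2y^2+y$ we have
$$P+8=8R^2,\qquad P_x=12yR.$$
So the roots of $R$ give three critical points on the level $-8$.

*Type $\tilde E_6$.* The two conics of the level $0$ meet in four points. The points $(-\omega/2,-\omega^2/2)$ with $\omega^3=1$ are critical, with value $1/16$.

*Type $\tilde E_7$.* The points $(0,0)$, $(\pm1,-1)$ and $(\pm3,-3)$ are critical with value $0$. The points $(0,-1/2)$ and $(\pm3/\sqrt2,-2)$ are critical with value $-1/4$.

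*Type $E_8$.* Put $(x,y)=(\rho^2,\zeta\rho)$ with $\zeta^2+\zeta=1$, and let
$$m=\rho^4+15\rho^3+60\rho^2-225,\qquad w=\rho^3+10\rho^2+15\rho.$$
Then $P_y=0$, $3P_x=m$, and
$$9P=\rho^6+18\rho^5+90\rho^4-675\rho^2=(\rho^2+3\rho-15)\,m+45(w-75),$$
$$w^2-75w+1125=(\rho^2+5\rho-5)\,m.$$
The quartic $m$ has four distinct nonzero roots, since $m(-6)<0$, $m(-4)>0$ and $m(0)<0$. With the two choices of $\zeta$, they give eight critical points, which are distinct because $y^2/x$ determines $\zeta$. The critical values are $(-375\pm75\sqrt5)/2$. By Galois conjugation, each is taken at four of the points.

*Type $\tilde E_8$.* The level $0$ is singular at the origin and at the four points $(s^3-s,\,s^2-1)$ with $(s-2)(s-4)(s^2-2s-4)=0$. Substitution gives $P=-4$ and $P_x=P_y=0$ at $(1,1)$, at $(16,6)$, and at the two points with $2x=7y+5$ and $y^2=12y+9$.

It remains to identify the diagrams. By Lemma 4.2 and Remark 3.4, $P$ and its relatively minimal model have the same diagram $G$. If $G$ were of type $A$, $D$, $\tilde A$ or $\tilde D$, the uniqueness statement in the proof of Theorem 3.5 and Lemma 5.1 would make $\Sigma$ hyperelliptic. So $G$ is an exceptional tree, and it has $\mu$ vertices by Lemma 4.2. The pair $(\mu,g)$ determines this tree, except that $(7,3)$ allows both $E_7$ and $\tilde E_6$.

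In both of these diagrams, the four curves of the larger colour class satisfy one relation in $H_1(\Sigma,\mathbb Q)$, given by the kernel of the intersection matrix. It involves three curves for $E_7$ and all four for $\tilde E_6$. For the polynomial labelled $E_7$, the line in the level $0$ contains three nodes, so three vanishing cycles bound a subsurface. For the polynomial labelled $\tilde E_6$, each conic contains all four nodes, so the relation involves all four cycles. The labels are therefore correct. ∎
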